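\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\bf Lemma}
\newtheorem{thm}{\bf Theorem}
\newtheorem{rem}{\bf Remark}
\newtheorem{cor}{\bf Corollary}
\newtheorem{ex}{\bf Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{A short proof of the diversity-multiplexing tradeoff of the symmetric MIMO $2$-user interference channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karmakar and Varanasi expressed the diversity-multiplexing tradeoff (DMT) of the $2$-user interference channel, with $n$ antennas at each node and channel state information at the transmitters, as the minimum of seven explicit outage exponents. Their derivation rests on joint eigenvalue distributions of mutually correlated Wishart matrices. A short and complete proof is given here which needs no such distribution. It uses instead a consequence of the Cauchy--Binet formula: the mutual information of a matrix channel dominates that of a parallel scalar channel along each of its diagonals. The proof covers every $n$ and every interference level. It confirms five of the seven published exponents and corrects the two that belong to the bounds on $2R_1+R_2$ and $R_1+2R_2$. The correction leaves the DMT unchanged when the cross links are at least as strong as the direct links. Two examples show that it is necessary for weaker cross links.
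\end{abstract}

\section{Introduction}
The DMT of Zheng and Tse~\cite{ZT} describes how the error probability of a quasi-static fading channel decays with the signal-to-noise ratio (SNR) $\rho$ when the rate grows like $\log\rho$. On the $2$-user interference channel (IC) it also depends on the interference-to-noise ratio, which is written as $\rho^\alpha$ following~\cite{ETW}. The single-antenna IC was studied in~\cite{AL,RV}. For the multiple-antenna (MIMO) IC with $n$ antennas at each node and channel state information at the transmitters (CSIT), an upper bound for $\alpha=1$ was found in~\cite{ALV} and conjectured to be tight. Karmakar and Varanasi~\cite[Theorem~2]{KV} then gave the DMT for all $\alpha\ge0$ as the minimum of seven outage exponents $d_{O_1},\dots,d_{O_7}$. They obtain the exponents by optimizing over the asymptotic joint eigenvalue distributions of up to four correlated random matrices, and refer to a longer paper for the details. The exponent $d_{O_3}$ also governs the Z channel, and is treated at length in~\cite{KVZ} by means of the correlated eigenvalue distribution of~\cite{KVDDF}. We know of no complete published derivation of $d_{O_5}$ or $d_{O_6}$.

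In this paper the eigenvalues of the correlated matrices are never considered. An elementary inequality for determinants (Theorem~\ref{thm:diag}) attaches one scalar fading exponent to each entry of a direct link. A weighted sum of the resulting linear inequalities bounds each outage probability from above, and an explicit event attains the bound. One computation handles $d_{O_3},\dots,d_{O_7}$ together, for odd as well as even $n$. Beyond textbook facts, the only results quoted are the Han--Kobayashi inner bound and the eigenvalue density of a single uncorrelated Wishart matrix.

One formula in the statement of~\cite{KV} has to be changed. Our $d_{O_1},\dots,d_{O_5}$ are the published ones, but the published expression for the function $d_{O_6}=d_{O_7}$ is not the outage exponent of the corresponding bound. For $\alpha\ge1$ this does not affect the minimum, and we prove the theorem exactly as printed (Corollary~\ref{cor:strong}). For $\alpha<1$ it can affect the minimum: the printed theorem is false at explicit points with $\alpha=2/5$ and $\alpha=2/3$ (Example~\ref{ex:counter}). Theorem~\ref{thm:main} is the statement with the correct $d_{O_6}$, for all $n$ and $\alpha$.

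The reduction of the DMT to outage probabilities is not new, and is proved here only for completeness. The constant-gap approximation behind it is due to Etkin, Tse and Wang~\cite{ETW} for one antenna and to Telatar and Tse~\cite{TT} for several. The seven bounds and the covariance split that we use are those of~\cite{KV,KVgap}. Diagonals have also been used before. Sreeram, Birenjith and Kumar~\cite{SBK} bound the DMT of a block triangular channel through its two extreme diagonals, and Roth~\cite{Roth} controls the rank of array codes one diagonal at a time. Theorem~\ref{thm:diag} differs in that it applies to all diagonals of a full random matrix at once.

Section~\ref{sec:model} contains the model, the inequality along diagonals and the reduction to outage. The exponents are computed, and compared with those of~\cite{KV}, in Section~\ref{sec:dmt}.

{\bf Notation:} We write $x\land y=\min\{x,y\}$ and $x^+=\max\{x,0\}$. For a matrix, $M^\dagger$, $M^T$, $|M|$ and $\|M\|$ are the conjugate transpose, transpose, determinant and operator norm. A random matrix is \emph{standard} if it is $n\times n$ with i.i.d.\ $\mathcal{CN}(0,1)$ entries. Logarithms have base $2$ unless indicated, $f\doteq\rho^{-d}$ means $\log_\rho f\to-d$ as $\rho\to\infty$, and the constants in $O(\cdot)$ depend only on $n$. For matrices with $n$ rows let $\ell(M)=\log|I+MM^\dagger|$ and $\ell(M,N)=\ell([M~N])$. Factoring the determinant and comparing singular values give, respectively,
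\begin{align}
\ell(M,N)&=\ell(N)+\ell\big((I+NN^\dagger)^{-1/2}M\big),\label{eq:chain}\\
\ell(KMK')&\le\ell(M)+2n\big(\log(\|K\|\|K'\|)\big)^+ .\label{eq:pert}
\end{align}
For $m\ge n$, the function $d_{n,m}$ interpolates linearly between the points $(k,(n-k)(m-k))$, $k=0,\dots,n$, and vanishes beyond $n$.

\section{Channel Model and Preliminaries}\label{sec:model}
Let $H_{11},H_{12},H_{21},H_{22}$ be independent standard matrices, where $H_{ij}$ leads from transmitter $i$ to receiver $j$. They are constant over a codeword and known at all four nodes. Fix $\alpha\geq0$, and put $G_{ii}=\rho^{1/2}H_{ii}$ and $G_{ij}=\rho^{\alpha/2}H_{ij}$ for $i\ne j$. At time $t$,
\begin{equation*}
Y_{it}=G_{ii}X_{it}+G_{ji}X_{jt}+Z_{it},\qquad\{i,j\}=\{1,2\},
\end{equation*}
with i.i.d.\ $\mathcal{CN}(0,I)$ noise vectors. The short term power constraint is $\E\|X_{it}\|^2\le n$ for every $t$ and every channel realization.

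A scheme specifies, for each $\rho$, a block length $T$ and channel dependent codes of rates $R_i=r_i\log\rho$. Let $P_e$ be the larger of the two error probabilities, each averaged over the channel. The DMT $d^*_{IC}(r_1,r_2)$ is the largest $d$ such that some scheme has $P_e\doteq\rho^{-d}$. We take $r_1,r_2\ge0$ not both zero. At the origin, where nothing is sent, the DMT is defined by continuity. Put
\begin{equation*}
r_3=r_4=r_5=r_1+r_2,\quad r_6=2r_1+r_2,\quad r_7=r_1+2r_2,\quad R_k=r_k\log\rho .
\end{equation*}

\subsection{An inequality along the diagonals}
For $n\times n$ matrices $H=[h_{ij}]$ and $e=[e_{ij}]$, the latter real, and for $\rho>1$, let
\begin{equation*}
L(H,e)=\ell\big([\rho^{e_{ij}/2}h_{ij}]\big)/\log\rho .
\end{equation*}
A \emph{diagonal} is one of the $2n-1$ sets of positions on which $i-j$ is constant. The \emph{width} of a matrix $w$ with nonnegative entries is $\omega(w)=\sum_{\mathcal D}\max_{(i,j)\in\mathcal D}w_{ij}$, where $\mathcal D$ runs over the diagonals.

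\begin{thm}\label{thm:diag}
Let $H$ be standard and let $e,e'$ be fixed. There are random variables $u_{ij}\ge0$, determined by $H,e,e',\rho$, such that
\begin{equation}\label{eq:umoment}
\E\,\rho^{\theta\sum_{i,j}u_{ij}}\le\Big(\frac{2}{1-\theta}\Big)^{n^2},\qquad 0<\theta<1,
\end{equation}
and such that, for every $w$ with nonnegative entries,
\begin{equation}\label{eq:weighted}
\omega(w)\,L(H,e)\ge\sum_{i,j}w_{ij}\,(e_{ij}^+-u_{ij}).
\end{equation}
The same inequality holds, with the same $u_{ij}$, for $e'$ in place of $e$.
\end{thm}
\begin{IEEEproof}
Let $m_{ij}=\rho^{e_{ij}/2}h_{ij}$. Let $M_{ij}$ be the upper left $i\times j$ corner of $[m_{ij}]$, and put $\Delta_{ij}=|I+M_{ij}M_{ij}^\dagger|$, with $\Delta_{ij}=1$ if $ij=0$. By the Cauchy--Binet formula, $\Delta_{ij}$ is the sum of the squared moduli of all minors of $M_{ij}$, the empty minor being $1$.

The minors that avoid both row $i$ and column $j$ form a vector $\xi$ with $\|\xi\|^2=\Delta_{i-1,j-1}$. Those that use both form a vector $m_{ij}\xi+\eta$, where $\eta$ does not involve $m_{ij}$. Discard all other minors and project the second vector on $\xi$. This gives
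\begin{equation}\label{eq:step}
\Delta_{ij}\ge\Delta_{i-1,j-1}\big(1+\rho^{e_{ij}}|h_{ij}-\hat h_{ij}|^2\big),
\qquad \hat h_{ij}=-\rho^{-e_{ij}/2}\,\xi^\dagger\eta/\|\xi\|^2 .
\end{equation}
Here $\hat h_{ij}$ depends only on entries that precede $h_{ij}$ in lexicographic order. Define $\hat h'_{ij}$ in the same way from $e'$, and define $u_{ij}$ by
\begin{equation*}
\rho^{-u_{ij}}=\min\big\{1,\ |h_{ij}-\hat h_{ij}|^2,\ |h_{ij}-\hat h'_{ij}|^2\big\}.
\end{equation*}
The density of $h_{ij}$ is at most $1/\pi$. Given the preceding entries, the event $\rho^{-u_{ij}}\le t$ therefore has probability at most $2t$. So the conditional mean of $\rho^{\theta u_{ij}}$ is at most $1+\int_1^\infty2s^{-1/\theta}ds\le2/(1-\theta)$, and successive conditioning proves~\eqref{eq:umoment}.

Multiplying~\eqref{eq:step} along a diagonal $\mathcal D$, and using $\Delta_{ij}\le\Delta_{nn}$, we get
\begin{equation*}
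L(H,e)\ge\sum_{(i,j)\in\mathcal D}(e_{ij}-u_{ij})^+ .
\end{equation*}
Multiply by $\max_{\mathcal D}w_{ij}$ and sum over $\mathcal D$. Each term $(e_{ij}-u_{ij})^+$ is nonnegative and at least $e_{ij}^+-u_{ij}$, so~\eqref{eq:weighted} follows. The argument for $e'$ is identical.
\end{IEEEproof}

We also need two familiar estimates for a single standard matrix $H$ (cf.~\cite{ZT}). The eigenvalues $\mu_1\le\dots\le\mu_n$ of $HH^\dagger$ have a density proportional to $\prod_{i<j}(\mu_j-\mu_i)^2\prod_je^{-\mu_j}$~\cite{James}. Put $\phi_j(H)=(-\log_\rho\mu_j)^+$. For fixed $x_1\ge\dots\ge x_n\ge0$, say that $H$ has \emph{profile} $x$ if $2j\le\rho^{x_j}\mu_j\le2j+1$ for all $j$. In that case
\begin{equation}\label{eq:profile}
L(H,e)=\sum_j(e_0-x_j)^++o(1)\quad\text{if all $e_{ij}$ equal $e_0$.}
\end{equation}

\begin{lemma}\label{lem:wishart}
For $0<\theta<1$, the mean of $\rho^{\theta\sum_j(2j-1)\phi_j(H)}$ is finite and independent of $\rho$. The probability that $H$ has profile $x$ is at least a positive constant times $\rho^{-\sum_j(2j-1)x_j}$.
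\end{lemma}
\begin{IEEEproof}
The first random variable equals $\prod_j(\mu_j\land1)^{-\theta(2j-1)}$. It is integrable because the density is at most a constant times $\prod_j\mu_j^{2j-2}e^{-\mu_j}$. The profile is a box of volume $\rho^{-\sum_jx_j}$, on which $\mu_j\le2n+1$ and $\mu_j-\mu_i\ge\rho^{-x_j}$ for $i<j$.
\end{IEEEproof}

\begin{rem}\label{rem:ptp}
The point-to-point exponent of~\cite{ZT} shows the method in its simplest form. Take all $e_{ij}=1$ and suppose that $L(H,e)\le r$. Choosing for $w$ the indicator of a diagonal gives $\sum_{\mathcal D}u_{ij}\ge(\#\mathcal D-r)^+$. Hence
\begin{equation*}
\sum_{i,j}u_{ij}\ge\sum_{\mathcal D}(\#\mathcal D-r)^+=d_{n,n}(r).
\end{equation*}
By~\eqref{eq:umoment} and Markov's inequality, the outage exponent is at least $d_{n,n}(r)$. The profile $x_j=(n-r-j+1)^+\land1$ has $L(H,e)\le r+o(1)$ and $\sum_j(2j-1)x_j=d_{n,n}(r)$. As $d_{n,n}$ is continuous, $\Pr(L(H,e)\le r)\doteq\rho^{-d_{n,n}(r)}$ for $r>0$.
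\end{rem}

\subsection{Approximate capacity region}
Fix the channel realization. For $\{i,j\}=\{1,2\}$ let $P_i=I+G_{ij}^\dagger G_{ij}$, so that $\|P_i^{-1/2}\|\le1$ and $\|G_{ij}P_i^{-1/2}\|\le1$. Put
\begin{equation*}
A_i=\ell(G_{ii}P_i^{-1/2}),\quad B_i=\ell(G_{ii}),\quad
C_i=\ell(G_{ii}P_i^{-1/2},G_{ji}),\quad D_i=\ell(G_{ii},G_{ji}).
\end{equation*}
The seven bounds of~\cite{KV} are
\begin{equation}\label{eq:seven}
\begin{gathered}
I_{b1}=B_1,\quad I_{b2}=B_2,\quad I_{b3}=A_1+D_2,\quad I_{b4}=A_2+D_1,\quad I_{b5}=C_1+C_2,\\
I_{b6}=A_1+D_1+C_2,\qquad I_{b7}=A_2+D_2+C_1 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:outer}
If both error probabilities of a code are at most $\epsilon\le1$ on this realization, then $(1-\epsilon)R_k\le I_{bk}+O(1)$ for $1\le k\le7$.
\end{lemma}
\begin{IEEEproof}
Signals without a time index denote blocks of length $T$. Since Gaussian vectors maximize entropy,
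\begin{equation}\label{eq:maxent}
h(MV+Z_i)\le T\ell(M)+O(T)
\end{equation}
whenever $V$ is independent of $Z_i$ and has power $O(1)$ per letter. Let $S_i=G_{ij}X_i+Z_j$. Then $Y_i=G_{ii}X_i+S_j$, and $(X_1,S_1)$ is independent of $(X_2,S_2)$. Moreover
\begin{equation*}
X_i=P_i^{-1}G_{ij}^\dagger S_i+P_i^{-1/2}V_i,\qquad V_i=P_i^{-1/2}(X_i-G_{ij}^\dagger Z_j),
\end{equation*}
where $V_i$ is independent of $Z_i$ and has power at most $2n$. When $S_i$ is given, its contribution to $Y_i$ can thus be subtracted before~\eqref{eq:maxent} is applied. We obtain, up to terms $O(T)$,
\begin{alignat*}{2}
I(X_i;S_i,Y_i|X_j)&=h(S_i)+h(Y_i|S_i,X_j)&&\le TA_i+h(S_i),\\
I(X_i;Y_i|X_j)&=h(G_{ii}X_i+Z_i)&&\le TB_i,\\
I(X_i;S_i,Y_i)&=h(S_i)+h(Y_i|S_i)-h(S_j)&&\le TC_i+h(S_i)-h(S_j),\\
I(X_i;Y_i)&=h(Y_i)-h(S_j)&&\le TD_i-h(S_j).
\end{alignat*}
Each left side is at least $I(X_i;Y_i)$, which is at least $(1-\epsilon)TR_i-1$ by Fano's inequality. In each of the sums~\eqref{eq:seven} the terms $h(S_1)$ and $h(S_2)$ cancel.
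\end{IEEEproof}

For achievability we quote the Han--Kobayashi theorem~\cite{HK} in the compact form of~\cite{CMGE}; see also~\cite[Theorem~6.4]{EK}. Let $(W_1,X_1)$ be independent of $(W_2,X_2)$. Form the sums~\eqref{eq:seven} with $A_i,B_i,C_i,D_i$ replaced by
\begin{equation}\label{eq:HK}
I(X_i;Y_i|W_i,W_j),\quad I(X_i;Y_i|W_j),\quad I(X_i,W_j;Y_i|W_i),\quad I(X_i,W_j;Y_i).
\end{equation}
If every $R_k$ is less than the $k$th sum, then $(R_1,R_2)$ is achievable with code symbols in the supports of $X_1$ and $X_2$. The theorem passes from finite alphabets to Gaussian noise by the usual quantization.

\begin{lemma}\label{lem:inner}
There is a constant $K_n$ such that $(R_1,R_2)$ is achievable on this realization whenever $R_k<I_{bk}-K_n$ for all $k$.
\end{lemma}
\begin{IEEEproof}
Let $X_i=W_i+P_i^{-1/2}U_i$, where all entries of $W_1,W_2,U_1,U_2$ are independent and uniform on the disc of radius $1/2$. Then $\|X_i\|^2\le n$ always, so the power constraint holds.

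If $V$ consists of some of these entries, then $h(MV+Z_i)=\ell(M)+O(1)$ for every $M$. Indeed, this is true for the circular Gaussian vector $\tilde V$ with the same covariance. The difference $h(M\tilde V+Z_i)-h(MV+Z_i)$ is the relative entropy of $MV+Z_i$ with respect to $M\tilde V+Z_i$. By data processing it is at most that of $V$ with respect to $\tilde V$, which is $O(1)$. Apply this to
\begin{equation*}
Y_i=G_{ii}W_i+G_{ii}P_i^{-1/2}U_i+G_{ji}W_j+G_{ji}P_j^{-1/2}U_j+Z_i .
\end{equation*}
The block $G_{ji}P_j^{-1/2}$ has norm at most $1$, so it changes $\ell$ by $O(1)$. So does the block $G_{ii}P_i^{-1/2}$ when $G_{ii}$ is present. It follows that $h(Y_i|X_i,W_j)=h(Y_i|X_i,W_i,W_j)=O(1)$, and that $h(Y_i|W_i,W_j)$, $h(Y_i|W_j)$, $h(Y_i|W_i)$ and $h(Y_i)$ equal $A_i$, $B_i$, $C_i$ and $D_i$ up to $O(1)$. The same is then true of the four quantities~\eqref{eq:HK}.
\end{IEEEproof}

In the next section we find continuous nonincreasing functions $d_{O_k}$ on $[0,\infty)$ with
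\begin{equation}\label{eq:outage}
\Pr(I_{bk}\le r\log\rho)\doteq\rho^{-d_{O_k}(r)},\qquad r>0 .
\end{equation}
Given these, the two lemmas imply
\begin{equation}\label{eq:reduction}
d^*_{IC}(r_1,r_2)=\min_{1\le k\le7}d_{O_k}(r_k).
\end{equation}
To see this, let $0<\delta<r_k$. On the event $I_{bk}\le(r_k-\delta)\log\rho$, Lemma~\ref{lem:outer} makes one of the two error probabilities at least $\delta/(2r_k)$ for large $\rho$. So no scheme has diversity above $d_{O_k}(r_k-\delta)$, and we let $\delta\to0$. An index with $r_k=0$ can only be $1$ or $2$, and it does not affect the minimum because $d_{O_1}=d_{O_2}$ is nonincreasing.

Conversely, fix $\rho$ and let $\mathcal O$ be the event that $I_{bk}\le R_k+K_n$ for some $k$. Outside $\mathcal O$, the least error probability at block length $T$ tends to zero with $T$, by Lemma~\ref{lem:inner}. A nearly best code can be chosen measurably from a countable dense set of codebooks. By bounded convergence, some $T$ then gives $P_e\le\Pr(\mathcal O)+2^{-\rho}$. The union bound, \eqref{eq:outage} and continuity complete the proof of~\eqref{eq:reduction}.

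\section{Explicit DMT of the $(n,n,n,n)$ IC}\label{sec:dmt}
Remark~\ref{rem:ptp} gives $d_{O_1}=d_{O_2}=d_{n,n}$. Exchanging the users gives $d_{O_4}=d_{O_3}$ and $d_{O_7}=d_{O_6}$. The remaining bounds are treated together, with the parameters
\begin{equation}\label{eq:param}
(\beta,p,q)=(\alpha,2,0),\quad(2\alpha,2,0),\quad(2\alpha,1,1)\qquad\text{for }k=3,\ 5,\ 6 .
\end{equation}

Choose orthonormal bases at the four nodes, depending only on the cross links, in which $H_{12}$ and $H_{21}$ are diagonal with increasing singular values. In these bases $H_{11}$ and $H_{22}$ are still standard, and are independent of each other and of the cross links. Put
\begin{equation*}
a_j=(\alpha-\phi_j(H_{12}))^+,\qquad b_j=(\alpha-\phi_j(H_{21}))^+,
\end{equation*}
except that $b_j=0$ when $k=3$. Let $c_j=a_j+b_j$, which lies in $[0,\beta]$. With $e_{ij}=1-b_i-a_j$, $e^b_{ij}=1-b_i$ and $e^a_{ij}=1-a_j$, define
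\begin{equation}\label{eq:J}
J=\sum_jc_j+L(H_{22}^T,e)+
\begin{cases}
L(H_{11},e),&k=3,5,\\
L(H_{11},e^b)+L(H_{11},e^a),&k=6 .
\end{cases}
\end{equation}
By~\eqref{eq:chain}, $I_{bk}/\log\rho$ is this same expression with each $\rho^{a_j}$ replaced by $1+\rho^\alpha\mu_j$, where $\mu_j$ is the $j$th eigenvalue of $H_{12}H_{12}^\dagger$, and likewise for $b_j$ if $k\ne3$. The ratio $(1+\rho^\alpha\mu_j)/\rho^{a_j}$ lies between $1$ and $2+\mu_j$. Hence, by~\eqref{eq:pert},
\begin{equation}\label{eq:IJ}
I_{bk}/\log\rho=J+o(1)
\end{equation}
uniformly on the event $\|H_{12}\|,\|H_{21}\|\le\log\rho$. The probability of the complement decays faster than any power of $\rho$. It is therefore enough to study $J$.

The answer is most easily stated through a \emph{price list}, by which we mean a finite family of segments, each with a length and a positive price per unit length. Let $d(r)$ be the least cost of removing portions of the segments so that a total length of at most $r$ remains. The cheapest portions are removed first. Thus $d$ is the continuous convex function whose linear pieces have the given lengths, with slopes equal to minus the prices, and which vanishes from the total length on. Also
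\begin{equation}\label{eq:dual}
d(r)=\max_{\lambda\ge0}\{\Lambda(\lambda)-\lambda r\},\qquad
\Lambda(\lambda)=\sum_{\text{segments}}\text{length}\cdot(\lambda\land\text{price}).
\end{equation}
Indeed, charging $\lambda$ for each unit that remains shows $d(r)+\lambda r\ge\Lambda(\lambda)$. Equality holds when $\lambda$ is the price at which removal stops, or $\lambda=0$ if nothing is removed. For instance, $d_{n,m}$ has $n$ segments of length $1$, with prices $m-n+2j-1$.

The price list for $J$ is as follows. For $1\le j\le n$ let
\begin{equation*}
s_j=2j-1+q(n-j+\half),\qquad
\pi_j(t)=\begin{cases}s_j+pn,&t<1,\\ s_j,&1\le t<2,\\ 2j-1,&t\ge2 .\end{cases}
\end{equation*}
Note that $s_j=p(j-\half)+qn$ in all three cases~\eqref{eq:param}. For each $j$ the list contains
\begin{itemize}
\item two \emph{direct} segments, one of length $p(1-\beta)^+$ and price $2j-1$, the other of length $q(2-\beta)^+$ and price $j-\half$;
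\item the \emph{cross} segments, which make up a copy of $[0,\beta]$ with price $\pi_j(t)$ at the point $t$.
\end{itemize}
From now on $d$ and $\Lambda$ refer to this list, so that
\begin{equation}\label{eq:Lambda}
\Lambda(\lambda)=\sum_{j=1}^n\Big[p(1-\beta)^+\big(\lambda\land(2j-1)\big)+q(2-\beta)^+\big(\lambda\land(j-\half)\big)+\int_0^\beta\lambda\land\pi_j(t)\,dt\Big].
\end{equation}

\begin{lemma}\label{lem:upper}
For $r\ge0$ and $0<\theta<1$, $\Pr(J\le r)$ is at most a constant, independent of $\rho$, times $\rho^{-\theta d(r)}$.
\end{lemma}
\begin{IEEEproof}
Condition on the cross links. Apply Theorem~\ref{thm:diag} to $H_{11}$ and to $H_{22}^T$, with the exponent matrices that occur in~\eqref{eq:J}. Call the resulting variables $u_{ij}$ and $v_{ij}$, and let
\begin{equation*}
F=\sum_j(2j-1)(\beta-c_j)+\sum_{i,j}(u_{ij}+v_{ij}).
\end{equation*}
The arrays $u$ and $v$ are conditionally independent, and $\beta-c_j\le\phi_j(H_{12})+\phi_j(H_{21})$. So $\E\rho^{\theta F}$ is bounded, by~\eqref{eq:umoment} and Lemma~\ref{lem:wishart}. In view of~\eqref{eq:dual} and Markov's inequality, it suffices to prove the pointwise bound
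\begin{equation}\label{eq:goal}
F+\lambda J\ge\Lambda(\lambda),\qquad\lambda\ge0 .
\end{equation}

Let $w$ be any symmetric matrix with entries in $[0,1]$, width at most $\lambda$ and row sums $w_j$. By~\eqref{eq:weighted},
\begin{equation}\label{eq:two}
\lambda L(H_{22}^T,e)+\sum_{i,j}v_{ij}\ge\sum_{i,j}w_{ij}(1-b_i-a_j)=\sum_jw_j(1-c_j).
\end{equation}
If $q=0$, the same holds for $H_{11}$ and $u$. One such $w$ is the band matrix $w^{(\lambda)}=[\tau_{|i-j|}]$, whose entries are defined by
\begin{equation*}
\tau_0+2\tau_1+\dots+2\tau_{j-1}=\lambda\land(2j-1),\qquad1\le j\le n .
\end{equation*}

Let $z$ be the upper triangular part of $w^{(2\lambda)}$, with the main diagonal halved. It has width at most $\lambda$ and row sums $z_j=\lambda\land(n-j+\half)$, and the entries of $z+z^T$ are at most $1$. If $q=1$, use~\eqref{eq:weighted} with $z$ for $e^b$ and with $z^T$ for $e^a$. Adding,
\begin{equation}\label{eq:one}
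\lambda L(H_{11},e^b)+\lambda L(H_{11},e^a)+\sum_{i,j}u_{ij}
\ge\sum_jz_j\big[(1-b_j)^++(1-a_j)^+\big]\ge\sum_jz_j(2-c_j)^+ .
\end{equation}
In all three cases, \eqref{eq:two} and~\eqref{eq:one} give $F+\lambda J\ge\sum_jg_j$, where
\begin{equation*}
g_j=\lambda c_j+(2j-1)(\beta-c_j)+pw_j(1-c_j)+qz_j(2-c_j)^+ .
\end{equation*}
Note also that
\begin{equation}\label{eq:z}
2j-1+qz_j\ge\lambda\land s_j,\qquad\sum_jz_j=\sum_j\lambda\land(j-\half).
\end{equation}
It remains to choose $w$.

\emph{Case $\beta\le1$.} Take $w=w^{(\lambda)}$. Its row sums are
\begin{equation*}
w_j=\half\big[\lambda\land(2j-1)\big]+\half\big[\lambda\land(2n-2j+1)\big]\ge(\lambda/2)\land n,
\end{equation*}
and they add up to $\sum_j\lambda\land(2j-1)$. We have
\begin{equation*}
g_j=pw_j(1-\beta)+qz_j(2-\beta)+\lambda c_j+(\beta-c_j)(2j-1+qz_j+pw_j).
\end{equation*}
By~\eqref{eq:z} the last factor is at least $\min\{\lambda,\ s_j+pn,\ s_j+p\lambda/2\}$. The third entry can be omitted: for $p=2$ it exceeds $\lambda$, and for $p=1$ it is at least the mean of the first two, because then $s_j\ge n$. Hence
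\begin{equation*}
g_j\ge pw_j(1-\beta)+qz_j(2-\beta)+\beta\big(\lambda\land(s_j+pn)\big),
\end{equation*}
and the sum of the right sides is~\eqref{eq:Lambda}.

\emph{Case $\beta\ge1$.} Take $w_{ij}=(\kappa+1-i-j)^+\land1$, with $\kappa=\half+(\lambda-qn)/p$. The row sums are $w_j=(\kappa-j)^+\land n$, that is,
\begin{equation}\label{eq:w}
pw_j=(\lambda-s_j)^+\land pn=\big(\lambda\land(s_j+pn)\big)-(\lambda\land s_j).
\end{equation}
The largest entry of each diagonal lies in the first row or column, so $\omega(w)\le2w_1$. Further, $2w_1\le\lambda$. This is clear for $p=2$, and for $p=1$ it follows from $w_1\le(\lambda-n)^+\land n$. So $w$ is admissible. Now
\begin{equation*}
g_j=pw_j+qz_j(2-\beta)^++\int_0^{c_j}(\lambda-pw_j)\,dt+\int_{c_j}^\beta\big(2j-1+qz_j\mathbf 1_{\{t<2\}}\big)\,dt .
\end{equation*}
By~\eqref{eq:z} and~\eqref{eq:w}, both integrands are at least $\lambda\land s_j$ for $t<2$, and at least $\lambda\land(2j-1)$ for $t\ge2$. By~\eqref{eq:w} again, the term $pw_j$ is exactly what raises $\lambda\land s_j$ to $\lambda\land(s_j+pn)$ on $[0,1]$. Hence
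\begin{equation*}
g_j\ge qz_j(2-\beta)^++\int_0^\beta\lambda\land\pi_j(t)\,dt,
\end{equation*}
and the sum of the right sides is again~\eqref{eq:Lambda}. This proves~\eqref{eq:goal}.
\end{IEEEproof}

\begin{lemma}\label{lem:lower}
For $r\ge0$ there is an event, of probability at least a positive constant times $\rho^{-d(r)}$, on which $J\le r+o(1)$ uniformly.
\end{lemma}
\begin{IEEEproof}
We realize a cheapest removal as a fading event. The prices $s_j+pn$ exceed $2n$, and all other prices are below $2n$. Among segments of positive length, every direct one is cheaper than every cross one. For $\beta<1$ this is the observation just made. For $\beta\ge1$ direct segments occur only if $q=1$ and $\beta<2$, and then their prices are below $n$ while the cross prices exceed $n$. So there are two cases.

\emph{Only direct segments are touched.} Write the lengths removed from the $j$th two direct segments as $px_j$ and $2qy_j$, with $y=x$ if $q=0$. Both sequences are nonincreasing, since the prices increase with $j$. Let the cross links have profile $0$, let $H_{22}$ have profile $x$, and let $H_{11}$ have profile $y$. By Lemma~\ref{lem:wishart}, the probability is bounded below with exponent $\sum_j(2j-1)(px_j+qy_j)$, which is the cost $d(r)$. On this event $c_j=\beta$ and each exponent matrix in~\eqref{eq:J} is constant. So~\eqref{eq:profile} gives
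\begin{equation*}
J=n\beta+p\sum_j\big((1-\beta)^+-x_j\big)+q\sum_j\big((2-\beta)^+-2y_j\big)+o(1).
\end{equation*}
Up to $o(1)$ this is the remaining length, which is at most $r$.

\emph{All direct segments are removed.} The price $\pi_j(t)$ is nonincreasing in $t$ and increasing in $j$. We may therefore assume that what remains of the $j$th copy of $[0,\beta]$ is $[0,\gamma_j]$, where $\gamma_1\le\dots\le\gamma_n$ and $\sum_j\gamma_j\le r$. Every point $t<1$ is dearer than every point $t\ge1$, so either all $\gamma_j\le1$ or all $\gamma_j\ge1$.

Put $(a^*,b^*)=(\gamma,0)$ if $k=3$, and $a^*=b^*=\gamma/2$ otherwise. Let $H_{12}$ have profile $(\alpha-a_j^*)_j$ and, if $k\ne3$, let $H_{21}$ have profile $(\alpha-b_j^*)_j$. Then $a=a^*+o(1)$ and $b=b^*+o(1)$. Require further, for all $i,j$, that
\begin{equation*}
|(H_{22}^T)_{ij}|^2\le\rho^{-(1-b_i^*-a_j^*)^+},\qquad
|(H_{11})_{ij}|^2\le\begin{cases}\rho^{-(1-b_i^*-a_j^*)^+},&q=0,\\ \rho^{-(1-\gamma_{i\land j}/2)^+},&q=1 .\end{cases}
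\end{equation*}
Every scaled entry in~\eqref{eq:J} then has modulus at most $\rho^{o(1)}$. So every $L$ is $o(1)$, and $J=\sum_j\gamma_j+o(1)$.

For a $\mathcal{CN}(0,1)$ variable $h$ and $0\le t\le1$ we have $\Pr(|h|^2\le t)\ge t/2$. The numbers $1-b_i^*-a_j^*$ are all nonnegative or all nonpositive, so their positive parts add up to $n\sum_j(1-\gamma_j)^+$. Exactly $2(n-m)+1$ pairs have $i\land j=m$. With Lemma~\ref{lem:wishart}, the probability of the event is therefore bounded below with exponent
\begin{align*}
&\sum_j\Big[(2j-1)(\beta-\gamma_j)+pn(1-\gamma_j)^++q(n-j+\half)(2-\gamma_j)^+\Big]\\
&\qquad=pn^2(1-\beta)^++\half qn^2(2-\beta)^++\sum_j\int_{\gamma_j}^\beta\pi_j(t)\,dt .
\end{align*}
The first two terms are the cost of all the direct segments, so the total is $d(r)$.
\end{IEEEproof}

For $(p,q)=(2,0)$ the list has, for each $j$, length $\beta\land1$ at price $2n+2j-1$ and length $2(1-\beta)^++(\beta-1)^+$ at price $2j-1$. Its curve $f_\beta$ is, for $\beta\le1$,
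\begin{equation}\label{eq:fa}
f_\beta(r)=\begin{cases}
\beta\,d_{n,3n}(r/\beta)+2n^2(1-\beta),&0\le r\le n\beta,\\[2pt]
2(1-\beta)\,d_{n,n}\big(\frac{r-n\beta}{2(1-\beta)}\big),&n\beta\le r\le n(2-\beta),
\end{cases}
\end{equation}
and, for $\beta\ge1$,
\begin{equation}\label{eq:fb}
f_\beta(r)=\begin{cases}
d_{n,3n}(r)+n^2(\beta-1),&0\le r\le n,\\[2pt]
(\beta-1)\,d_{n,n}\big(\frac{r-n}{\beta-1}\big),&n\le r\le n\beta .
\end{cases}
\end{equation}
Branches of zero length are omitted, and $f_\beta$ vanishes beyond the last branch. For $k=6$ the list is written out in Table~\ref{tab:six}.

\begin{table}[!ht]
\centering
\caption{Lengths of the linear pieces of $d_{O_6}$, for each $j=1,\dots,n$}
\label{tab:six}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
slope & $0\le\alpha\le\half$ & $\half\le\alpha\le1$ & $\alpha\ge1$\\ \hline
$-(2n+j-\half)$ & $2\alpha$ & $1$ & $1$\\
$-(n+j-\half)$ & $0$ & $2\alpha-1$ & $1$\\
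$-(2j-1)$ & $1-2\alpha$ & $0$ & $2\alpha-2$\\
$-(j-\half)$ & $2-2\alpha$ & $2-2\alpha$ & $0$\\ \hline
$d_{O_6}(r)=0$ from & $r=n(3-2\alpha)$ & $r=2n$ & $r=2n\alpha$
\end{tabular}
\end{table}

\begin{thm}\label{thm:main}
For every $n\ge1$ and $\alpha\ge0$, the $(n,n,n,n)$ IC with CSIT and the short term power constraint has the DMT
\begin{equation*}
d^*_{IC}(r_1,r_2)=\min_{1\le k\le7}d_{O_k}(r_k).
\end{equation*}
Here $d_{O_1}=d_{O_2}=d_{n,n}$, $d_{O_3}=d_{O_4}=f_\alpha$ and $d_{O_5}=f_{2\alpha}$, and $d_{O_6}=d_{O_7}$ is the convex piecewise linear function of Table~\ref{tab:six}. Each $d_{O_k}$ is the exact exponent in~\eqref{eq:outage}.
\end{thm}
\begin{IEEEproof}
Let $k\in\{3,5,6\}$ and $0<\delta<r$. By~\eqref{eq:IJ} and Lemmas~\ref{lem:upper} and~\ref{lem:lower}, for large $\rho$ the probability $\Pr(I_{bk}\le r\log\rho)$ lies between constant multiples of $\rho^{-d(r-\delta)}$ and $\rho^{-\theta d(r+\delta)}$. Letting $\delta\to0$ and $\theta\to1$ proves~\eqref{eq:outage}. The other values of $k$ were dealt with at the start of this section, and~\eqref{eq:reduction} gives the DMT.
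\end{IEEEproof}

The functions $d_{O_1},\dots,d_{O_5}$ are those printed in~\cite{KV}. For $\alpha\ge1$, that paper gives $f_{2\alpha}$ in place of $d_{O_6}$, which makes no difference to the minimum.

\begin{cor}\label{cor:strong}
For $\alpha\ge1$, Theorem~2 of~\cite{KV} holds as printed, and
\begin{equation*}
d^*_{IC}(r_1,r_2)=\min\{d_{n,n}(r_1),\ d_{n,n}(r_2),\ f_\alpha(r_1+r_2)\}.
\end{equation*}
Since $f_1=d_{n,3n}$, the case $\alpha=1$ is the formula conjectured in~\cite{ALV} and given in~\cite[Corollary~1]{KV}.
\end{cor}
\begin{IEEEproof}
The function $\Lambda$ of $d_{O_6}$ exceeds that of $f_{2\alpha}$ by
\begin{equation*}
\sum_{m=1}^{2n}\Big[\big(\lambda\land(n+m-\half)\big)-\big(\lambda\land(2m-1)\big)\Big].
\end{equation*}
Pair $m$ with $2n+1-m$. The two prices of either kind add up to $4n$, and those of the first kind are closer together. By concavity the sum is nonnegative, so $d_{O_6}\ge f_{2\alpha}$ by~\eqref{eq:dual}.

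Next, as $2\alpha-1\ge1+(\alpha-1)$, the list of $f_{2\alpha}$ contains disjoint copies of the lists of $d_{n,n}$ and $f_\alpha$. A removal that leaves at most $r_i+r_3$ leaves at most $r_i$ of the first copy or at most $r_3$ of the second. Hence, for $i=1,2$,
\begin{equation*}
\min\{d_{O_6}(r_i+r_3),\ f_{2\alpha}(r_3)\}\ge f_{2\alpha}(r_i+r_3)\ge d_{n,n}(r_i)\land f_\alpha(r_3).
\end{equation*}
So the terms $k=5,6,7$ are redundant both in Theorem~\ref{thm:main} and in the printed formula.
\end{IEEEproof}

\begin{ex}\label{ex:counter}
For $\alpha<1$ the correction can change the DMT in either direction. Let $n=2$ and $2r_1+r_2=3$. In both cases below, $r_6$ and $r_7$ fall in the fourth branch of the formula for $d_{O_6}$ in~\cite{KV}. The seventh term is irrelevant because $r_7<r_6$.

(a) Let $\alpha=2/5$ and $(r_1,r_2)=(1.15,0.7)$. The terms $k=1,2,3,5$ are $0.85$, $1.9$, $1.65$ and $0.85$. The printed sixth term is $\frac15d_{2,2}(\frac{13}7)+\frac35d_{2,2}(\frac67)=\frac{31}{35}$, so the printed DMT is $0.85$. Table~\ref{tab:six} gives $d_{O_6}(3)=\frac12\cdot\frac65+\frac15=0.8$, so the DMT is $0.8$.

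The failure of the printed value can be checked without Theorem~\ref{thm:diag}. Let the cross links have profile $0$, and let $H_{11}$ and $H_{22}$ have profiles $(\frac35,0)$ and $(\frac15,0)$. This event has probability of order $\rho^{-0.8}$. On it $A_1$, $D_1$ and $C_2$ grow like $0.6$, $1.4$ and $1$ times $\log\rho$, so $I_{b6}\sim3\log\rho$. An arbitrarily small further fade of the larger eigenvalue of $H_{11}H_{11}^\dagger$ therefore violates the bound on $2R_1+R_2$.

(b) Let $\alpha=2/3$ and $(r_1,r_2)=(1.1,0.8)$. The terms $k=1,2,3,5$ are $\frac9{10}$, $\frac85$, $\frac{29}{30}$ and $\frac{11}6$. The printed sixth term is $\frac13d_{2,2}(\frac53)+\frac13d_{2,2}(\frac23)=\frac79$, which is then the printed DMT. The true value is $d_{O_6}(3)=\frac12\cdot\frac23+\frac32\cdot\frac13=\frac56$.
\end{ex}

\section{Conclusion}
The DMT of the symmetric MIMO IC with CSIT has been derived without the eigenvalue distribution of any correlated matrix. One determinant inequality reduces the upper bounds on the outage probabilities to a choice of weights, and two kinds of fading event show that the bounds are exact. The computation also corrects the exponent of the two weighted sum rate bounds and supplies it for odd $n$. The proof of Theorem~\ref{thm:diag} applies equally to rectangular matrices. Finding the best weights when the nodes have different numbers of antennas is a natural next problem.

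\end{document}
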